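\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\title{Mean(s) to an end: Prophet inequalities and optimal rules\\ for forming a quality group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Items with i.i.d.\ scores arrive one at a time, with no horizon, and each is admitted to a group or rejected on the spot. Earlier work describes how particular rules behave. We ask how good these rules are, and which rules are best. Let $K_n$ be the size of the group after $n$ observations, and $M_n$ the size of the largest group with at least the same average that a prophet could form from them. For every score distribution, the ``better than average'' rule satisfies $M_n\le(2+o(1))K_n$ almost surely, provided that the prophet is denied $o(K_n)$ top items. The constant 2 is sharp. For continuous distributions in an extreme value domain of attraction with index $\gamma<1$, we find the exact trade-off between efficiency and selectivity. Any selection that maintains $K_n\ge\rho M_n$, even a clairvoyant one, has $K_n\ge n^{\theta-o(1)}$, where $\rho\theta=(1+\gamma(1-\theta)/\theta)^{-1/\gamma}$. For each $\rho$, one explicit rule attains this bound for all such distributions at once, and it guarantees $K_n\ge\rho M_n$ at every time on every sequence of scores. The better than average rule lies exactly on the optimal curve, with $K_n/M_n\to2/e$ in the Gumbel domain.
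\end{abstract}

\section{Introduction and summary}

Candidates appear one after another, and each must be admitted or turned away at once. In the secretary problem the numbers of candidates and of positions are known, and there is a clear criterion of success. A growing department or firm knows neither number. It wants many members and it wants them to be good, at every stage of its life.

The best known policy for this situation is the ``better than average'' rule of Preater \cite{p}, which admits a candidate whose score reaches the current average of the group. Broder et al.\ \cite{b} arrived at it independently and named the setting the hiring problem. Krieger, Pollak and Samuel-Cahn obtained its asymptotics for exponential, Pareto and Beta scores in \cite{kps08}, and for a large part of the Gumbel domain of attraction in \cite{kps10}, which is our starting point. They also studied the stricter rule whose cutoff is $\beta>1$ times the average. Rules based on ranks are treated in \cite{kps07,j}, and further variants in \cite{kr}.

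These papers describe what a given rule does. The aim behind them, stated in \cite{kps10}, is to find good rules. As far as we know, this question has had no mathematical answer. Indeed, Janson \cite{j} remarks that the conflict between number and quality leaves no notion of an optimal solution. An optimality theory does exist when the numbers of candidates and positions are fixed. Examples are Samuel-Cahn's threshold form of the prophet inequality \cite{sc}, the multiple choice secretary problem \cite{kl}, and the extreme value analyses in \cite{kk,km}. We develop one for the case in which neither number is fixed.

Suppose that a group has $K_n$ members after $n$ observations. Let $M_n$ be the largest number of these $n$ items that a prophet could have chosen without ending with a lower average. We call $K_n/M_n$ the \emph{efficiency} of the group. It requires no exchange rate between number and quality, and it does not depend on the origin or unit of the scores. Admitting everyone has efficiency one. The difficulty is to be efficient and selective together.

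Our first findings concern the better than average rule and hold for every distribution $F$. No competitor, even one who sees the entire future, can match its average at all large times with a group that is larger by a constant factor. A prophet who has to perform at only one time gains at most a factor of 2, once a negligible number of top items is set aside, and this constant is sharp. With nothing set aside, $P(M_n\ge yK_n)\le40/y$ for every $n$. These results are in Section~\ref{s3}.

Sections~\ref{s4} and~\ref{s5} solve the design problem for continuous $F$ in a domain of attraction with index $\gamma<1$. Maintaining efficiency $\rho$ forces $K_n\ge n^{\theta-o(1)}$, where
\begin{equation}\label{front}
\rho=\frac1\theta\Bigl(1+\gamma\,\frac{1-\theta}{\theta}\Bigr)^{-1/\gamma},
\end{equation}
and it limits the average accordingly. For each $\rho$ we give one rule, using no knowledge of $F$ or $\gamma$, that attains this limit for every such $F$. Its efficiency never falls below $\rho$, even if an adversary chooses the scores. The better than average rule lies on the curve \eqref{front} for every $\gamma$. In contrast, the rules with $\beta>1$ and the percentile rules of \cite{kps07} have no positive efficiency guarantee.

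Section~\ref{s2} collects preliminaries and Section~\ref{s6} has closing remarks. Most proofs are in the Appendix.

\section{Mathematical preliminaries}\label{s2}

The scores $X_1,X_2,\ldots$ are i.i.d.\ with distribution $F$ unless stated otherwise, and $x_F=\sup\{x:F(x)<1\}$. The first $n$ scores in decreasing order are $X_{1,n}\ge\cdots\ge X_{n,n}$. Put
\[
N_n(a)=\#\{i\le n:X_i>a\},\qquad S_n(a)=\sum_{i\le n}(X_i-a)^+ .
\]

A \emph{selection} is any sequence $\delta_i\in\{0,1\}$, not identically zero, where $\delta_i=1$ means that item $i$ is admitted. It may depend on $F$ and on all scores, past and future. It is a \emph{rule} if $\delta_n$ is determined by $X_1,\ldots,X_n$. Three quantities describe a selection:
\begin{itemize}
\item $K_n=\sum_{i\le n}\delta_i$, the size of the group;
\item $A_n=K_n^{-1}\sum_{i\le n}\delta_iX_i$, its average;
\item $M_n=\max\{m\le n:m^{-1}\sum_{j\le m}X_{j,n}\ge A_n\}$, the size of the prophet's group.
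\end{itemize}
The efficiency is $e_n=K_n/M_n\le1$. Up to rounding, $M_n/n$ is the empirical buffered probability of exceeding $A_n$, in the sense of \cite{mu}. Summing $X-a\le(X-a)^+$ over the prophet's group gives
\begin{equation}\label{dual}
M_n(A_n-a)\le S_n(a)\qquad\text{for every }a.
\end{equation}

The \emph{better than average rule} admits item $n$ if and only if $X_n\ge A_{n-1}$, where $A_0=X_1$. The treatment of ties is immaterial when $F$ is continuous. As in \cite{kps10}, $T_k$ is the time of its $k$th admission and $\overline Y_k=A_{T_k}$.

\subsection{Theorems from the literature}

Besides Doob's maximal inequality, the H\'ajek--R\'enyi inequality and Karamata's theorem, we use the following results.

\begin{theorem}[{\cite[Theorem 2.18]{hh}}]\label{chow}
Let $\xi_i$ be martingale differences, let $1\le s\le2$, and let $0<U_i\uparrow\infty$ be predictable. If $\sum_iU_i^{-s}E(|\xi_i|^s\mid\mathcal F_{i-1})<\infty$ a.s., then $U_n^{-1}\sum_{i\le n}\xi_i\to0$ a.s.
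\end{theorem}

\begin{theorem}\label{ineq}
\textup{(a) \cite{vbe}} For independent centered $\xi_i$ and $1\le s\le2$, $E|\sum\xi_i|^s\le2\sum E|\xi_i|^s$.

\textup{(b) \cite{ma}} The empirical distribution function $G_m$ of $m$ independent uniform variables on $[0,1]$ satisfies $P(\sup_t|G_m(t)-t|>\eta)\le2e^{-2m\eta^2}$.

\textup{(c) \cite{ha}} For independent real variables, an increasing event and a decreasing event are nonpositively correlated.
\end{theorem}

\subsection{Classes of distributions}

Write $p(a)=1-F(a)$. Let $Z(a)$ have the law of the overshoot $X-a$ given $X>a$, and let $f(a)=EZ(a)$ and $\pi(a)=p(a)f(a)=E(X-a)^+$.

\begin{definition}
For $\gamma<1$, $\mathcal D_\gamma$ is the class of continuous $F$ in the domain of attraction of the extreme value distribution with index $\gamma$.
\end{definition}

The Gumbel class $\mathcal D_0$ includes the Normal, Lognormal, Gamma and Weibull laws. Beta laws have $\gamma<0$, and Pareto laws with finite mean have $0<\gamma<1$. Formulas at $\gamma=0$ are read as limits. Put
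\[
d(u)=(1-\gamma)(u^{-\gamma}-1)/\gamma,\qquad u>0,
\]
and let $Z^*$ be the generalized Pareto variable with $P(Z^*>d(u))=u$ for $0<u\le1$. It has mean one, and $E(Z^*-d(u))^+=u^{1-\gamma}$ for these $u$.

\begin{theorem}\label{evt}
Let $F\in\mathcal D_\gamma$.

\textup{(a)} Let $a\uparrow x_F$, let $a'$ vary with $a$, and let $0<u<\infty$. Then $p(a')/p(a)\to u$ if and only if $(a'-a)/f(a)\to d(u)$, and in that case $f(a')/f(a)\to u^{-\gamma}$. In particular, $Z(a)/f(a)\to Z^*$ in distribution.

\textup{(b)} There is $s\in(1,2]$ such that, for each $a_0<x_F$ and suitable $c,C>0$,
\[
E[Z(a)/f(a)]^s\le C\quad\text{and}\quad f(a)\ge c\,p(a)^C\qquad\text{for }a_0\le a<x_F.
\]
\end{theorem}

This is standard. By \cite[Theorems 1.1.6 and B.2.1]{hf}, the overshoot has a generalized Pareto limit on a scale that is regularly varying in $1/p(a)$ with index $\gamma$. The bounds of \cite[Theorem B.2.18]{hf} control its moments of order $s$ when $s\gamma<1$, so that this scale is asymptotic to $(1-\gamma)f(a)$.

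\begin{lemma}\label{lln}
Let $F\in\mathcal D_\gamma$, $a_0<x_F$ and $0<\varepsilon<1$. There is $C$ such that, for all $n$ and $L\ge1$, with probability at least $1-CL^{1-s}$,
\begin{equation}\label{good}
\Bigl|\frac{N_n(a)}{np(a)}-1\Bigr|\le\varepsilon\quad\text{and}\quad
\Bigl|\frac{S_n(a)}{n\pi(a)}-1\Bigr|\le\varepsilon
\qquad\text{for all }a\ge a_0\text{ with }np(a)\ge L.
\end{equation}
For each $\eta>0$, almost surely \eqref{good} holds with $L=n^\eta$ for all large $n$.
\end{lemma}

\section{The better than average rule, when $F$ is arbitrary}\label{s3}

In this section $K_n$, $A_n$ and $M_n$ refer to the better than average rule. No moment or regularity assumptions are made.

\subsection{Comparison at all times}

Primes denote a competing selection.

\begin{theorem}\label{adm}
\textup{(i)} For every sequence of real scores, if $K_i'\ge K_i$ for all $i\le n$, then $A_n'\le A_n$.

\textup{(ii)} For every $F$, almost surely there is no selection that has both $A_n'\ge A_n$ for all large $n$ and $\liminf K_n'/K_n>1$.
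\end{theorem}

Both parts follow from an exchange identity of Neyman--Pearson type:
\begin{equation}\label{exch}
K_n'(A_n-A_n')=\sum_{i\le n}(K_i'-K_i)(A_i-A_{i-1})+\sum_{i\le n:\ \delta_i'\ne\delta_i}|X_i-A_{i-1}|.
\end{equation}

\subsection{Prophet inequalities}

The prophet who defines $M_n$ is a stronger competitor, since she may form a new group for each $n$. Let $M_n^{(r)}$ be the size she can reach without the best $r$ items. That is, $M_n^{(r)}$ is the largest $m$ such that $X_{r+1,n},\ldots,X_{r+m,n}$ have average at least $A_n$, and it is $0$ if there is no such $m$. Put $r_n=\lceil(\log\log n)^2\rceil$. Every record is admitted, so $K_n\ge(1-o(1))\log n$ and $r_n=o(K_n)$ a.s.

\begin{theorem}\label{two}
\textup{(i)} For each $\varepsilon>0$ there are $c,C>0$, depending only on $\varepsilon$, such that for all $n$ and $r\ge1$, and all exchangeable $X_1,\ldots,X_n$,
\[
P\bigl(M_n^{(r)}>(2+\varepsilon)K_n\bigr)\le Ce^{-cr}.
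\]

\textup{(ii)} For every $F$, $\limsup M_n^{(r_n)}/K_n\le2$ a.s.

\textup{(iii)} Equality holds in \textup{(ii)} when $F$ is a Poisson distribution.
\end{theorem}

Exchangeability covers any fixed list of numbers presented in random order. The idea of the proof is as follows. The rule admits every item that exceeds its final average. A rejected item must therefore fall short of that average by an amount proportional to the surplus that arrived after it. The prophet has only this same surplus with which to pay for shortfalls, and it suffices for at most about $K_n$ rejected items.

The next theorem denies the prophet nothing.

\begin{theorem}\label{tail}
\textup{(i)} For all $n$, all exchangeable $X_1,\ldots,X_n$ and all $y>0$, $P(M_n\ge yK_n)\le40/y$.

\textup{(ii)} If $x_F<\infty$, then $P(M_n>(2+\varepsilon)K_n)\to0$ for every $\varepsilon>0$.
\end{theorem}

\begin{example}
Some top items must be set aside in Theorem~\ref{two}(i). Present $L^3$ scores equal to $-1/L$, $L^2$ zeros and a single 1 in random order, and let $L\to\infty$. The negative items admitted are those of the initial run. Their total converges in law to $-W$, with $W$ standard exponential. The 1 arrives after an asymptotically independent uniform fraction $U$ of the list. If $W<1$, nobody is admitted after it, and $e_n$ is approximately $\max(U,1-W)$. Thus $M_n/K_n$ exceeds any given constant with probability bounded away from zero.
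\end{example}

\section{Efficiency against selectivity}\label{s4}

\subsection{The optimal curve}

Let $\gamma<1$. As $v$ increases from $0$ through the range where $1+\gamma v>0$, the function $(1+v)(1+\gamma v)^{-1/\gamma}$ decreases strictly from 1 to 0. Taking $v=(1-\theta)/\theta$, we see that \eqref{front} defines a continuous increasing function $\theta=\theta_\gamma(\rho)\in(0,1)$ of $\rho\in(0,1)$. In the Gumbel case the relation is $\rho=\theta^{-1}e^{1-1/\theta}$.

\begin{theorem}\label{lower}
Let $F\in\mathcal D_\gamma$. Almost surely, for every $0<\rho<1$ and every selection with $\liminf e_n\ge\rho$,
\[
K_n\ge n^{\theta_\gamma(\rho)-o(1)}\qquad\text{and}\qquad1-F(A_n)\ge n^{\theta_\gamma(\rho)-1-o(1)}.
\]
\end{theorem}

The second inequality is a ceiling on quality. The curve enters the proofs through one identity. With $\theta=\theta_\gamma(\rho)$ and $\lambda=d(\rho\theta)=(1-\gamma)(1-\theta)/\theta$,
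\begin{equation}\label{tangent}
\min_{b>0}\{\rho\theta b+E(Z^*-b)^+\}=\rho\theta\lambda+(\rho\theta)^{1-\gamma}=\rho,
\end{equation}
the minimum being attained at $b=\lambda$. The proof of Theorem~\ref{lower} shows that $K_n^\lambda/(e_nn^{\lambda\theta})$ is nearly nondecreasing, whatever the selection does.

\begin{corollary}
In each of the following cases $\liminf e_n=0$ a.s.

\textup{(i)} The $\beta$-better than average rule of \cite{kps08,kps10} with $\beta>1$, for positive scores with $F\in\mathcal D_0$.

\textup{(ii)} Any rule that uses only relative ranks and has $K_n\le n^{\theta_0+o(1)}$ a.s.\ for some $0<\theta_0<1$, when $F\in\mathcal D_\gamma$ with $\gamma\le-\theta_0/(1-\theta_0)$.
\end{corollary}

\begin{proof}
In (i), the $k$th admission multiplies the average by at least $1+(\beta-1)/k$. Hence $A_n\ge cX_1K_n^{\beta-1}$, as noted in \cite{kps10}. All moments of $X$ are finite, so $A_n\le X_{1,n}\le n^{o(1)}$ and $K_n=n^{o(1)}$. In (ii), the law of $(K_n)$ is the same for all continuous $F$, while $\theta_\gamma(\rho)>|\gamma|/(1+|\gamma|)\ge\theta_0$ for every $\rho>0$. Now apply Theorem~\ref{lower}.
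\end{proof}

Case (ii) includes hiring above the median with uniform scores, where $\theta_0=1/2$ and $\gamma=-1$. This agrees with the average rank of order $\sqrt n\log n$ found in \cite{kps07}.

\subsection{The position of the better than average rule}

\begin{theorem}\label{bta}
Let $F\in\mathcal D_\gamma$. For the better than average rule, almost surely,
\[
e_n\to\rho_\gamma:=(2-\gamma)(1-\gamma)^{(1-\gamma)/\gamma}
\qquad\text{and}\qquad
\frac{\log K_n}{\log n}\to\frac{1-\gamma}{2-\gamma}=\theta_\gamma(\rho_\gamma).
\]
\end{theorem}

The growth exponent was known for the families treated in \cite{kps08,kps10}. What is new is the efficiency, and the fact that the pair lies on the optimal curve. No selection with the same growth exponent can maintain a higher efficiency.

\begin{remark}
We have $\rho_0=2/e$ and $\rho_{-1}=\rho_{1/2}=3/4$. If $1-\gamma=e^{-2t}$, then $\rho_\gamma=2\cosh t\;e^{-t\coth t}$. This is even in $t$, with logarithmic derivative $(t-\tanh t)/\sinh^2t$. Hence $\rho_\gamma\ge2/e$, with equality only in the Gumbel domain.
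\end{remark}

\section{An optimal rule for each efficiency}\label{s5}

Fix $0<\rho<1$. Inequality \eqref{dual} suggests keeping track of
\[
R_n(a)=K_n(A_n-a)-\rho S_n(a).
\]
This function is concave in $a$, with right derivative $\rho N_n(a)-K_n$. Its maximum over $a\ge X_1$ is attained at
\[
a_n=\max\{X_1,\,X_{\lceil K_n/\rho\rceil,n}\},
\]
where $X_{m,n}=-\infty$ for $m>n$. We call $R_n=R_n(a_n)$ the \emph{reserve}.

\begin{definition}
The \emph{$\rho$-reserve rule} admits the first item, and admits item $n+1$ if and only if
\[
X_{n+1}\ge a_n+\frac{R_n}{1+\log n}.
\]
\end{definition}

\begin{theorem}\label{opt}
The $\rho$-reserve rule has the following properties.

\textup{(i)} For every sequence of real scores, $K_n\ge\rho M_n$ for all $n$.

\textup{(ii)} For every $\gamma<1$ and every $F\in\mathcal D_\gamma$, almost surely,
\[
K_n=n^{\theta_\gamma(\rho)+o(1)}\qquad\text{and}\qquad1-F(A_n)=n^{\theta_\gamma(\rho)-1+o(1)}.
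\]
\end{theorem}

Thus both bounds of Theorem~\ref{lower} are attained, in all these domains of attraction, by one and the same rule. The rule becomes more demanding when its reserve is large and more lenient when it is small. Setting a price in proportion to an accumulated slack is an idea taken from the drift-plus-penalty method of queueing control \cite{ne}. Here the right price is on an unknown and changing scale, so the proof works with $\log R_n$ in place of the usual quadratic potential.

\section{Concluding remarks}\label{s6}

The bounds of Theorem~\ref{lower} apply to selections that know $F$ and the entire future, and they are attained by a rule that knows neither. On the scale of exponents, then, information is worth nothing in this problem. The loss arises because admissions are permanent while the group is judged at all times.

The results also separate two rules that look alike. Hiring above the mean has an efficiency guarantee for every distribution. Hiring above the median has none, even for uniform scores.

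Some questions remain. Theorems~\ref{lower} and~\ref{opt} identify the best exponents, but not the best factors of lower order. We have not determined the optimal growth rate for $F$ outside the classes $\mathcal D_\gamma$. No attempt was made to optimize the constant 40.

\appendix
\section{Appendix}

\subsection{Proof for Section~\ref{s2}}

\begin{proof}[Proof of Lemma~\ref{lln}]
The functions $p$ and $\pi$ are continuous and decrease to zero. Starting from $a_0$, place a new grid point whenever either of them has fallen by the factor $1+\varepsilon/3$ since the previous point. By Theorem~\ref{evt}(a), $\pi$ changes by a bounded factor on any range where $p$ changes by a factor of at most 2. Each such range therefore contains a bounded number of grid points.

At a grid point $a$, Theorems~\ref{ineq}(a) and~\ref{evt}(b) give
\[
E|S_n(a)-n\pi(a)|^s\le Cnp(a)f(a)^s,\qquad E|N_n(a)-np(a)|^s\le Cnp(a).
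\]
So either relative error exceeds $\varepsilon/3$ with probability at most $C(np(a))^{1-s}$. The sum of these bounds over grid points with $np(a)\ge L/2$ is $O(L^{1-s})$. Monotonicity in $a$ gives \eqref{good}.

For the last assertion, apply this with a smaller $\varepsilon$ and with $L=n^{\eta/2}$, along a geometric sequence of times with ratio close to 1. Then use the Borel--Cantelli lemma and monotonicity in $n$.
\end{proof}

\subsection{Proofs for Section~\ref{s3}}

Under the better than average rule $A_n$ is nondecreasing. Hence every one of the first $n$ items with score at least $A_n$ has been admitted. Also, for every $F$,
\begin{equation}\label{top}
A_n\uparrow x_F\qquad\text{a.s.}
\end{equation}
Indeed, if $A_n\le a<x_F$ for all $n$, with $a$ rational, then $A_i-A_{i-1}\ge(X_i-a)^+/i$ for $i\ge2$. The sum of these terms diverges by the strong law, a contradiction.

\begin{proof}[Proof of Theorem~\ref{adm}]
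The left side of \eqref{exch}, read as $0$ if $K_n'=0$, equals $\sum_{i\le n}(\delta_i-\delta_i')(X_i-A_n)$. Its increment from $n-1$ to $n$ is
\[
(K_n'-K_n)(A_n-A_{n-1})+(\delta_n-\delta_n')(X_n-A_{n-1}).
\]
The last term equals $|X_n-A_{n-1}|$ when $\delta_n'\ne\delta_n$. This proves \eqref{exch}, and (i) follows.

For (ii), if $X_1=x_F$, the rule admits exactly the items equal to $x_F$, and the claim is clear. Otherwise, by \eqref{top},
\[
\sum_iK_i(A_i-A_{i-1})=\sum_{k\ge2}k(\overline Y_k-\overline Y_{k-1})\ge\sum_{k\ge1}(x_F-\overline Y_k)\ge\sum_{k\ge1}\frac{x_F-X_1}{k}=\infty.
\]
If $\liminf K_n'/K_n>1$, the right side of \eqref{exch} therefore tends to infinity, and $A_n'<A_n$ for all large $n$.
\end{proof}

For the prophet inequalities, fix $n$ and write $K=K_n$, $A=A_n$ and $x_j=X_{j,n}$. Attach any increasing times in $[0,1]$ to the arrivals. Let $\tau_j$ be the time of the item of rank $j$, with ties in rank broken at random. Put
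\[
G_m(t)=\frac1m\#\{j\le m:\tau_j\le t\},\qquad
\Delta_r=\max_{r\le m\le n}\ \sup_{0\le t\le1}|G_m(t)-t|.
\]
The basic observation is that, if the item of rank $j$ was rejected, then
\begin{equation}\label{key}
K(A-x_j)>\sum_{l:\ \tau_l>\tau_j}(x_l-A)^+ .
\end{equation}
To see this, let $A^\circ$ be the average when that item arrived, so that $x_j<A^\circ\le A$. Then $K(A-A^\circ)$ is the sum of $X-A^\circ$ over the items admitted later. All these terms are nonnegative, and every later item with $X>A$ contributes at least $X-A$.

\begin{lemma}\label{det}
Let $1\le r\le n$, $w_l=(\min(x_l,x_r)-A)^+$ and $Q=\sum_lw_l$. If $Q>0$ and $\sum_{j\le m}(A-x_j)^+\le cQ$, then
\[
(1-6\sqrt{\Delta_r})\,m\le(1+c)K.
\]
\end{lemma}

\begin{proof}
Write $\Delta=\Delta_r\in(0,1]$. Since $Q>0$, we have $x_r>A$, and the best $r$ items were admitted. The sequence $(w_l)$ is a nonnegative combination of indicators of sets $\{1,\ldots,m'\}$ with $m'\ge r$. Therefore $\sum_{l:\tau_l>t}w_l\ge(1-t-\Delta)Q$.

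Put $z_j=\min\{1,K(A-x_j)^+/Q\}$. This sequence is nondecreasing, and $\sum_{j\le m}z_j\le cK$. By \eqref{key}, a rejected item of rank $j$ has $\tau_j>1-\Delta-z_j$.

For an integer $g\ge1$, divide the ranks $r+1,\ldots,m$ into at most $g$ runs $J$ of length at most $\lceil m/g\rceil$. Each run is the difference of two initial segments of length between $r$ and $m$. So, for any $t\le1$, at most $|J|(1-t)+2\Delta m$ of its items have $\tau_j>t$. Moreover,
\[
\sum_J|J|\max_Jz_j\le\sum_{j\le m}z_j+\sum_J(|J|-1)\bigl(\max_Jz_j-\min_Jz_j\bigr)\le cK+m/g.
\]
The number of rejected items among the best $m$ is thus at most $cK+(\Delta+1/g+2g\Delta)m$. For $g=\lceil(2\Delta)^{-1/2}\rceil$ the bracket is at most $3\Delta+2\sqrt{2\Delta}\le6\sqrt\Delta$. On the other hand, this number is at least $m-K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
We first show that, for $r<n$,
\begin{equation}\label{trim}
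(1-6\sqrt{\Delta_r})\,M_n^{(r)}\le2K_n.
\end{equation}
If $Q=0$, the prophet's group consists of items equal to $A$. All of them were admitted, so $M_n^{(r)}\le K$. If $Q>0$, take $m=r+M_n^{(r)}$. Then $\sum_{j\le m}(A-x_j)^+\le\sum_{r<j\le m}(x_j-A)^+\le Q$, and Lemma~\ref{det} applies with $c=1$.

\emph{Proof of} (i). We may assume $r<n$. Use as arrival times the order statistics of $n$ uniform variables independent of the scores. By exchangeability, $\tau_1,\ldots,\tau_n$ are independent and uniform. Theorem~\ref{ineq}(b) gives
\begin{equation}\label{dkw}
P(\Delta_r>\eta)\le2e^{-2r\eta^2}/(1-e^{-2\eta^2}).
\end{equation}
Together with \eqref{trim}, this proves (i).

\emph{Proof of} (ii). Attach such times $t_1<\cdots<t_N$ to the first $N$ items, and suppose that their discrepancy $\Delta=\Delta_r$ is at most $1/8$. For $N/2<n\le N$, give the first $n$ items the times $t_i/t_n$. The best $m$ of them are those among the best $m'$ of all $N$ that arrive by time $t_n$, for some $m'\ge m$. For $m\ge r$ we have $G_{m'}(t_n)\ge t_n-\Delta\ge n/N-2\Delta\ge1/4$. Hence
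\[
\Bigl|\frac{G_{m'}(t)}{G_{m'}(t_n)}-\frac t{t_n}\Bigr|\le\frac{2\Delta}{G_{m'}(t_n)}\le8\Delta,\qquad0\le t\le t_n.
\]
So a bound of the form in (i) holds for the union of the events over $N/2<n\le N$. Take $N=2^k$ and $r=r_{N/2}$, and note that $M_n^{(r)}$ is nonincreasing in $r$. The bounds are summable in $k$, which proves (ii).

\emph{Proof of} (iii). Let $q_j=P(X\ge j)$ and let $j\to\infty$. Then $E(X-j)^+\sim q_{j+1}=o(q_j)$ and $E[(X-j)^+]^2=O(q_{j+1})$. Asymptotic relations between random quantities below hold in probability.

Let $\nu$ be the first time that the average exceeds $j$. Up to time $\nu$ every item with $X\ge j$ is admitted. Let $D$ be the sum of $(j-X)^+$ over the members at time $\nu$. For $j>X_1$,
\[
S_{\nu-1}(j)\le D<S_\nu(j),\qquad D\ge j-X_1.
\]
By the H\'ajek--R\'enyi inequality,
\[
S_n(j)\sim N_n(j)\sim nq_{j+1},\qquad N_n(j-1)\sim nq_j,
\]
uniformly in $n\ge n_0=\lceil\sqrt j/q_{j+1}\rceil$. Since $S_{n_0}(j)\sim\sqrt j$, we have $\nu>n_0$ with probability tending to one. Thus $D\sim\nu q_{j+1}$.

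At most $D$ members have scores below $j$, and only scores above $j$ are admitted after time $\nu$. Consequently
\[
K_{2\nu}\sim\nu q_j,\qquad K_{2\nu}(A_{2\nu}-j)\le S_{2\nu}(j)-D\sim D.
\]
Put $r=r_{2\nu}$. Since $\log(1/q_{j+1})=O(j^2)$ and $D\ge j-X_1$, we have $r=O(\log^2D)=o(D)$. Let $m=\lfloor(2-\varepsilon)K_{2\nu}\rfloor$, where $0<\varepsilon<1$. With probability tending to one, the items of ranks $r+1,\ldots,r+m$ at time $2\nu$ all have scores at least $j$, and their total excess over $j$ is at least $N_{2\nu}(j)-r\sim2D$. This exceeds $m(A_{2\nu}-j)$, so $M_{2\nu}^{(r)}\ge m$. These events therefore occur for infinitely many $j$ a.s., and (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tail}]
Use independent uniform $\tau_j$ as above, and write $M=M_n$ and $S=S_n(A)$. If $S=0$, then $M=K$, so assume $S>0$. By the definition of $M$,
\begin{equation}\label{budget}
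\sum_{j\le M}(A-x_j)^+\le S.
\end{equation}

\emph{Proof of} (i). We may take $y>40$. Define the events
\[
D(t)=\{\max_mG_m(t)>1/2\},\qquad H(t)=\{\min_{m\ge y}G_m(t)\le t/2\}.
\]
The sequence $G_m(t)$ is a reverse martingale in $m$. Doob's inequality gives $P(D(t))\le2t$. Applied to an exponential of $G_m(t)$, it gives the Chernoff bound $P(H(t))\le e^{-yt/8}$ for $t\le1$.

Outside $D(t)$, at least half of the surplus $S$ arrives after time $t$. By \eqref{key}, an item rejected by time $t$ then has $A-x_j>S/(2K)$. By \eqref{budget}, at most $2K$ such items are among the best $M$. Hence $MG_M(t)\le3K$.

Let $t_l=6\cdot2^l/y$ for $l\ge0$. If $M\ge yK$ and $D(t_l)$ fails, then $G_M(t_l)\le3/y\le t_l/2$, so $H(t_l)$ occurs. Since $D(t)$ is certain for $t\ge1$,
\[
\{M\ge yK\}\subset D(t_0)\cup\bigcup_{l:\ t_l<1}\bigl(D(t_{l+1})\cap H(t_l)\bigr).
\]
The events $D(t)$ are decreasing in the $\tau_j$, and the events $H(t)$ are increasing. Theorem~\ref{ineq}(c) yields
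\[
P(M\ge yK)\le\frac{12}y+\frac{24}y\sum_{l\ge0}2^le^{-3\cdot2^l/4}<\frac{40}y .
\]

\emph{Proof of} (ii). If $X_1=x_F$, then $M=K$. Otherwise, the deviations of the members from $A$ sum to zero, so $S\ge A-X_1\to x_F-X_1>0$. For fixed $r$, $0\le S-Q\le r(x_F-A)\to0$ by \eqref{top}. By \eqref{budget}, Lemma~\ref{det} applies with $m=M$ and $c=S/Q\to1$. Now use \eqref{dkw} and let $r\to\infty$.
\end{proof}

\subsection{Proofs for Section~\ref{s4}}

\begin{proof}[Proof of Theorem~\ref{lower}]
By continuity of $\theta_\gamma$, it suffices to treat rational $\rho$ and selections with $e_n\ge\rho$ for all large $n$. Such a selection has $K_n\to\infty$. Otherwise $A_n$ is eventually a constant below $x_F$, and $M_n\ge N_n(A_n)\to\infty$.

Let $\theta$ and $\lambda$ be as in \eqref{tangent}, and fix a rational $0<\theta'<\theta$. For small $h>0$ put
\[
\ell=-\log(1-h),\qquad n_j=\lceil e^{j\ell}\rceil,\qquad V_j=\lambda\log K_{n_j}-\log e_{n_j}.
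\]
For all large $j$ we have $V_{j+1}-V_j\ge\log\rho$. The exceptional events below depend only on the scores, and not on the selection.

\emph{Step 1: one block.} Unprimed letters refer to time $n=n_j$ and primed letters to time $n'=n_{j+1}$. Let $a_0$ be a median of $F$. Call $j$ \emph{$L$-regular} if \eqref{good} holds at $n$ and at $n'$, and $C_1L\le K'\le qn'$. The small constants $\varepsilon,q$ and the large constant $C_1$ depend only on $h$, $\rho$ and $F$.

For such $j$, put $a=X_{M'+1,n'}$, so that $N_{n'}(a)=M'$. By \eqref{good} and monotonicity of $N_{n'}$, the ratio $M'/(n'p(a))$ is within $\varepsilon$ of 1. Since $M'\le qn'/\rho$, the point $a$ is close to $x_F$ when $q$ is small. Let $a^*=a+\lambda f(a)$. By Theorem~\ref{evt}(a) and \eqref{tangent}, $p(a^*)/p(a)$ is close to $\rho\theta$, and $\pi(a^*)/\pi(a)$ is close to $(\rho\theta)^{1-\gamma}=\rho(1-\lambda\theta)>0$. For $C_1$ large, \eqref{good} applies to both $a$ and $a^*$ at both times. Also, \eqref{dual} and the maximality of $M'$ give
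\[
M'(A'-a)\le S_{n'}(a)<(M'+1)(A'-a).
\]
We can therefore choose the constants so that, for large $L$-regular $j$, the five quantities
\[
M'f(a),\quad M'(A'-a),\quad S_n(a),\quad S_{n'}(a)-S_n(a),\quad S_{n'}(a^*)-S_n(a^*),
\]
each divided by $n'\pi(a)$, are within $h^2$ of $1$, $1$, $1-h$, $h$ and $h\rho(1-\lambda\theta)$, respectively.

The old members contribute $K(A-a)\le eS_n(a)$ to $K'(A'-a)$, by \eqref{dual}. For any $b\ge0$, a new member contributes $X-a\le b+(X-a-b)^+$. Hence
\[
e'M'(A'-a)\le eS_n(a)+b(K'-K)+S_{n'}(a+b)-S_n(a+b).
\]
Taking $b=0$ and $b=\lambda f(a)$ gives
\begin{align}
e'&\le(1-h)e+h+O(h^2),\label{b0}\\
e'&\le(1-h)e+\lambda e'(1-K/K')+h\rho(1-\lambda\theta)+O(h^2),\label{b1}
\end{align}
where the implied constants depend only on $\rho$ and $\gamma$.

Put $x=\lambda(1-K/K'-\theta h)\ge-\lambda\theta h$. Dividing \eqref{b1} by $e'\ge\rho$ gives $(1-h)(1-e/e')\le x+O(h^2)$. If $x\le2h/\rho$, then $x=O(h)$, and so $\log(e'/e)\le x+O(h^2)$. If $x>2h/\rho$, the same conclusion follows from \eqref{b0}. Since $1-K/K'\le\log(K'/K)$, we obtain $V_{j+1}-V_j\ge\lambda\theta h-O(h^2)$. Fix $h$ so small that
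\begin{equation}\label{gain}
V_{j+1}-V_j\ge\lambda\theta'\ell\qquad\text{for all large $L$-regular }j.
\end{equation}
How large $j$ must be does not depend on $L\ge1$.

\emph{Step 2: $K_{n_j}\ge n_j^{\theta'/2}$ infinitely often.} Let $\omega(L)$ be the lower density of the set of $j$ for which \eqref{good} fails at $n_j$ or at $n_{j+1}$. By Fatou's lemma and Lemma~\ref{lln}, $E\omega(L)\le2CL^{1-s}$. Thus $\omega(L)\downarrow0$ a.s.\ as $L\to\infty$.

Suppose that the claim fails. For fixed $L$, the condition $C_1L\le K'\le qn'$ then holds for all large $j$. By \eqref{gain},
\[
\limsup_jV_j/j\ge(1-\omega(L))\lambda\theta'\ell+\omega(L)\log\rho .
\]
For large $L$ this contradicts $\limsup V_j/j\le\lambda\theta'\ell/2$.

\emph{Step 3: all large times.} By Lemma~\ref{lln}, every large $j$ with $K_{n_j}\ge n_j^{\theta'/4}$ and $K_{n_{j+1}}\le qn_{j+1}$ is $L$-regular for $L=n_{j+1}^{\theta'/8}$. Put $\widehat V_j=V_j-\lambda\theta'\ell j$. If $j$ is large and $K_{n_{j+1}}>qn_{j+1}$, then $\widehat V_{j+1}\ge0$. Hence, for large $j$,
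\[
K_{n_j}\ge n_j^{\theta'/4}\quad\Longrightarrow\quad\widehat V_{j+1}\ge\min(\widehat V_j,0).
\]
Step 2 supplies a large $j_0$ with $\widehat V_{j_0}\ge-\lambda\theta'\ell j_0/2$. If the same lower bound holds for $\widehat V_j$ at some $j\ge j_0$, then
\[
\lambda\log K_{n_j}\ge\lambda\theta'\ell(j-j_0/2)+\log\rho.
\]
This implies $K_{n_j}\ge n_j^{\theta'/4}$, so the bound passes to $j+1$. By induction it holds for all $j\ge j_0$, and $\liminf\log K_n/\log n\ge\theta'$. Letting $\theta'\uparrow\theta$ proves the first inequality.

For the second, choose $a$ with $np(a)=n^{\theta'}$. Eventually $K_n\ge N_n(a)$, and so
\[
A_n\le a+S_n(a)/N_n(a)=a+(1+o(1))f(a).
\]
Therefore $p(A_n)\ge(P(Z^*>1)-o(1))n^{\theta'-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bta}]
Condition on $X_1$, and put
\[
\zeta_k=\frac{(k+1)(\overline Y_{k+1}-\overline Y_k)}{f(\overline Y_k)},\qquad
\chi_k=(T_{k+1}-T_k)\,p(\overline Y_k).
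\]
Given the history up to $T_k$, these are a normalized overshoot and a normalized geometric variable. Both have mean one and bounded moments of order $s$. By Theorem~\ref{chow}, the Ces\`aro averages of both sequences tend to 1 a.s.

In particular $\zeta_k=o(k)$, so $\overline Y_{k+1}-\overline Y_k=o(f(\overline Y_k))$. Since $(\log\pi)'=-1/f$, Theorem~\ref{evt}(a) and \eqref{top} give
\[
\log\frac{\pi(\overline Y_k)}{\pi(\overline Y_{k+1})}=\int_{\overline Y_k}^{\overline Y_{k+1}}\frac{dx}{f(x)}=(1+o(1))\frac{\zeta_k}{k+1}.
\]
Summation by parts shows that $\pi(\overline Y_k)$ is regularly varying in $k$ with index $-1$. By Theorem~\ref{evt}(a), a limiting ratio $u$ for $p$ corresponds to a limiting ratio $u^{1-\gamma}$ for $\pi$. Both functions are monotone, so $p(\overline Y_k)$ is regularly varying with index $-v$, where $v=1/(1-\gamma)$. Another summation by parts and Karamata's theorem give
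\[
T_k=1+\sum_{j<k}\frac{\chi_j}{p(\overline Y_j)}\sim\frac{k}{(1+v)p(\overline Y_k)}.
\]
With $\theta=1/(1+v)=(1-\gamma)/(2-\gamma)$, it follows that $K_n=n^{\theta+o(1)}$ and $np(A_n)\sim\theta K_n$.

Fix $u>0$ and choose $a$ with $p(a)=up(A_n)$. By Lemma~\ref{lln}, there are $(u\theta+o(1))K_n$ items above $a$, and their average is
\[
a+(1+o(1))f(a)=A_n+f(A_n)\bigl[d(u)+u^{-\gamma}+o(1)\bigr].
\]
The function $d(u)+u^{-\gamma}$ is strictly decreasing and vanishes at $u^*=(1-\gamma)^{-1/\gamma}$. Thus $M_n\sim u^*\theta K_n$, and $e_n\to1/(u^*\theta)=\rho_\gamma$. Finally, $1+\gamma v=1/(1-\gamma)$, so $\rho_\gamma$ and $\theta$ satisfy \eqref{front}.
\end{proof}

\subsection{Proof for Section~\ref{s5}}

\begin{proof}[Proof of Theorem~\ref{opt}]
Put $B_n=1+\log n$ and $W_n=(X_{n+1}-a_n)^+$.

\emph{Proof of} (i). We have $R_1=0$. If $R_n\ge0$, an admitted item has $X_{n+1}\ge a_n$, and so
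\begin{equation}\label{step}
R_{n+1}\ge R_{n+1}(a_n)=R_n+(\delta_{n+1}-\rho)W_n.
\end{equation}
A rejected item has $W_n\le R_n$. In either case,
\begin{equation}\label{safe}
R_{n+1}\ge(1-\rho)\max(R_n,W_n)\ge0.
\end{equation}
Thus the reserve is never negative. By \eqref{dual},
\[
K_n(A_n-a_n)\ge\rho S_n(a_n)\ge\rho M_n(A_n-a_n).
\]
This proves (i) when $A_n>a_n$. Otherwise $A_n=a_n$ and $S_n(a_n)=0$, so all members, including the first, have the maximal score. The cutoff has then been $X_1$ throughout, and $K_n=M_n$.

\emph{Proof of} (ii). Let $\theta=\theta_\gamma(\rho)$. The lower bounds follow from (i) and Theorem~\ref{lower}. We have $N_n(A_n)\le M_n\le K_n/\rho$, so by Lemma~\ref{lln} it remains only to prove $K_n\le n^{\theta+o(1)}$. Condition on $X_1$, on which constants may depend. Note that $X_1\le a_n<x_F$. By Theorem~\ref{evt}(b) and H\"older's inequality, there is $c_0>0$ with
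\begin{equation}\label{pz}
P(Z(a)\ge f(a)/2)\ge c_0,\qquad X_1\le a<x_F.
\end{equation}

\emph{Step 1: $|\log R_n|=O(\log n)$ a.s.} The upper bound follows from $R_n\le S_n(X_1)=O(n)$. Call step $i$ \emph{active} if $W_i>0$, and \emph{large} if $W_i\ge f(a_i)/2$. Every new record makes a step active, so there are infinitely many active steps. By \eqref{pz} and the Borel--Cantelli lemma, for all large $n$ one of the last $C\log n$ active steps before time $n$ is large. Inactive steps do not reduce the reserve. Hence \eqref{safe} gives
\[
R_n\ge\tfrac12(1-\rho)^{1+C\log n}\min_{i<n}f(a_i).
\]
Eventually $p(a_i)\ge p(X_{1,n})\ge n^{-3}$ for all $i<n$. By Theorem~\ref{evt}(b), the right side is at least a fixed negative power of $n$.

\emph{Step 2: a function of the overshoot.} Let $\varphi(t)=(t-1)^+-\rho t$ for $t\ge0$. Its minimum is $-\rho$, attained only at $t=1$. Put $\widetilde Z(a)=Z(a)/f(a)$ and $\widetilde Z(x_F)=Z^*$, and define
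\[
u(a)=\sup_{b>0}E[-\varphi(\widetilde Z(a)/b)]=\sup_{b>0}\frac{\rho-E(\widetilde Z(a)-b)^+}{b}.
\]
The ratio is nonpositive for $b\le1-\rho$, is positive for large $b$, and tends to zero as $b\to\infty$. So the supremum is positive and is attained at some $b\ge1-\rho$. Since $\widetilde Z(a)$ has no atoms, $u(a)<\rho$.

The law of $\widetilde Z(a)$ is weakly continuous on the compact extended interval $[X_1,x_F]$, and these laws are uniformly integrable. Therefore $E(\widetilde Z(a)-b)^+$ is continuous in $a$, uniformly in $b$, and $u$ is continuous. Together with \eqref{tangent}, this gives
\begin{equation}\label{u}
\bar u:=\max_au(a)<\rho,\qquad\lim_{a\uparrow x_F}u(a)=\rho\theta.
\end{equation}

Let $\varphi_H=\min(\varphi,H)$. Given $\varepsilon>0$, we can choose $H$ so that
\begin{equation}\label{trunc}
E[-\varphi_H(\widetilde Z(a)/b)]\le u(a)+\varepsilon\qquad\text{for all }a\text{ and all }b>0.
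\end{equation}
Indeed, choose $b_0$ such that $\varphi(t)\ge1/c_0$ for $t\ge1/(2b_0)$. If $b\le b_0$ and $H\ge1/c_0$, the left side is at most $\rho-1<0$, by \eqref{pz}. If $b>b_0$, truncation changes the expectation by at most $E(\widetilde Z(a)/b_0-H)^+$, which is uniformly small for large $H$.

\emph{Step 3: counting admissions.} Start from the first time at which the reserve is positive. It stays positive by \eqref{safe}. Put $t_i=B_iW_i/R_i$, so that $\delta_{i+1}=1\{t_i\ge1\}$ and
\[
(\delta_{i+1}-\rho)t_i=\delta_{i+1}+\varphi(t_i)\ge\delta_{i+1}+\varphi_H(t_i).
\]
The last expression lies in $[-\rho,H+1]$ and vanishes on inactive steps. On this interval $B\log(1+z/B)\to z$ uniformly as $B\to\infty$. Thus \eqref{step} gives, for all large $i$,
\begin{equation}\label{count}
\delta_{i+1}\le B_i\log\frac{R_{i+1}}{R_i}+\xi_i,\qquad
\xi_i=-\varphi_H(t_i)+\varepsilon1\{W_i>0\}.
\end{equation}
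By Step 1 and summation by parts, the logarithmic terms up to time $n$ sum to $O(\log^2n)$.

Given $X_1,\ldots,X_i$, the variable $\xi_i$ has mean at most $(u(a_i)+2\varepsilon)p(a_i)$, by \eqref{trunc}, and variance $O(p(a_i))$. Also $\sum_ip(a_i)=\infty$ a.s., because there are infinitely many active steps. Apply Theorem~\ref{chow} to the centered $\xi_i$, with $s=2$ and $U_i=1+\sum_{l\le i}p(a_l)$. Summing \eqref{count} then gives, almost surely,
\begin{equation}\label{sum}
K_n\le\sum_{i<n}(u(a_i)+3\varepsilon)p(a_i)+O(\log^2n).
\end{equation}

\emph{Step 4: the exponent.} By the definition of $a_i$, $N_i(a_i)\le K_i/\rho$. Lemma~\ref{lln} gives, for each $\eta>0$ and all large $i$,
\begin{equation}\label{rank}
ip(a_i)\le(1+\varepsilon)K_i/\rho+i^\eta.
\end{equation}
Suppose that $\limsup u(a_i)\le\rho\kappa$, where $\kappa>0$, and let $\kappa'>\kappa>\eta$. For small $\varepsilon$, \eqref{sum} and \eqref{rank} give
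\[
K_n\le\kappa'\Gamma_n+O(n^\eta),\qquad\Gamma_n=\sum_{i<n}K_i/i.
\]
Then $\Gamma_{n+1}\le(1+\kappa'/n)\Gamma_n+O(n^{\eta-1})$, so $\Gamma_n$ and $K_n$ are $O(n^{\kappa'})$.

Apply this first with $\kappa=\bar u/\rho<1$. It shows that $K_n=o(n)$, and hence $a_n\to x_F$ by \eqref{rank}. By \eqref{u} we may now apply it with $\kappa=\theta$, which gives $K_n\le n^{\theta+o(1)}$.
\end{proof}

\end{document}
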